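\documentclass{amsart}
\usepackage{amssymb,amsmath,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\def\R{\mathbb{R}}
\def\cc{\mathbf{c}}
\def\dd{\mathbf{d}}
\DeclareMathOperator{\Cyl}{Cyl}
\DeclareMathOperator{\Pyr}{Pyr}
\DeclareMathOperator{\st}{st}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\Sh}{Sh}

\begin{document}

\title{Face numbers of convergent sequences of polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kalai conjectured in 1994 that the slack in each inequality of the $g$-theorem tends to infinity along any sequence of simplicial polytopes converging to a smooth convex body. Adiprasito, Nevo and Samper proved this for the linear inequalities. We prove it for the nonlinear inequalities, which completes the proof of the conjecture, and we find the optimal rate of growth for $C^2$ bodies. The method is to find many local stresses far apart and to compress a monomial basis. We also show that the $cd$-index cannot increase when a polytope degenerates.
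\end{abstract}

\maketitle

\section{Introduction}

The \emph{$g$-vector} $(g_0,\ldots,g_{\lfloor d/2\rfloor})$ of a simplicial $d$-polytope $P$ encodes its numbers of faces. By Stanley's half of the $g$-theorem \cite{St80}, it satisfies
\[
g_k(P)\ge 0 \qquad\text{and}\qquad \delta_k(P):=g_k(P)-\partial^{k+1}(g_{k+1}(P))\ge 0,
\]
where $\partial^{k+1}$ is Macaulay's function (see Section~\ref{ss:multi}). Both families of inequalities are sharp. For example, stacked polytopes have $g_2=0$, and cyclic polytopes have $\delta_k=0$.

Kalai \cite{K94} conjectured that a polytope close to a smooth body is far from all cases of equality (see also \cite[Conjecture~1.1]{ANS}). Precisely, if simplicial $d$-polytopes $P_n$ converge in the Hausdorff metric to a convex body with $C^1$ boundary, then he predicted that
\begin{enumerate}
\item[(i)] $g_k(P_n)\to\infty$ for $1\le k\le\lfloor d/2\rfloor$, and
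\item[(ii)] $\delta_k(P_n)\to\infty$ for $1\le k\le\lfloor d/2\rfloor-1$.
\end{enumerate}
Adiprasito, Nevo and Samper \cite{ANS} proved (i), with a quantitative bound for $C^2$ bodies, and observed that (ii) holds for random polytopes. Adiprasito and Nevo \cite{AN} extended (i) to toric $g$-vectors. Our main result is part (ii).

\begin{theorem}[see Theorem~\ref{thm:main}]\label{thm:intro}
Let $1\le k\le\lfloor d/2\rfloor-1$. If simplicial $d$-polytopes $P_n$ converge to a convex body $K\subset\R^d$ with $C^1$ boundary, then $\delta_k(P_n)\to\infty$. If the boundary is $C^2$ and $\varepsilon_n$ is the Hausdorff distance from $P_n$ to $K$, then $\delta_k(P_n)=\Omega(\varepsilon_n^{-(d-1)/2})$.
\end{theorem}

The exponent is optimal (see Example~\ref{ex:ball}), and since $\delta_k\le g_k$, the bound strengthens that of \cite{ANS} for these values of $k$. The theorem cannot be proved by comparing orders of magnitude, because the ratio of the two terms in $\delta_k(P_n)$ may tend to $1$ (see Example~\ref{ex:ratio}).

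A correspondence of Stapledon \cite{Sta25} presents a lower Eulerian poset with a join-admissible element as a non-Hausdorff mapping cylinder. For Theorem~\ref{thm:intro} we use stars of vertices, which can be viewed as the simplest such cylinders. Working with a monomial basis of the ring whose Hilbert function is the $g$-vector, we replace many cylinders with disjoint bases by a single cylinder over the union of the bases. The new base is disconnected, so it can be compressed, and the saving is a lower bound for $\delta_k$ (see Lemma~\ref{lem:far}). To find the cylinders we show that every sufficiently finely triangulated region carries a stress of its own (see Lemma~\ref{lem:local}). The principle that homology produces stresses is due to Kalai \cite{K87} and is central in \cite{ANS}. Our local version uses the partition complex of \cite{AY}.

General cylinders appear when the limit is itself a polytope. Eggleston, Gr\"unbaum and Klee \cite{EGK} proved that face numbers can only drop in such a limit. We prove the same for each coefficient of the $cd$-index $\Phi$. Let $\star$ denote the free join of polytopes.

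\begin{theorem}[see Theorem~\ref{thm:cd} and Corollary~\ref{cor:join}]\label{thm:introcd}
If a $d$-polytope $P$ is a limit of $d$-polytopes combinatorially equivalent to $P'$, then $\Phi(P')\ge\Phi(P)$. Consequently, $\Phi(P)\ge\Phi(F\star P/F)$ for every nonempty proper face $F$ of a polytope $P$.
\end{theorem}

The last inequality is the analogue for the $cd$-index of Kalai's monotonicity conjecture $g(P)\ge g(F)g(P/F)=g(F\star P/F)$, proved in \cite{BM,Br}. It is the best possible bound in terms of $F$ and $P/F$, and it sharpens the bounds $\Phi(F)\Phi(\Pyr(P/F))$ and $\Phi(\Pyr F)\Phi(P/F)$ of Billera and Ehrenborg \cite{BE}.

The paper is organized as follows. Section~\ref{sec:background} collects background. In Section~\ref{sec:statements} we state a combinatorial theorem that implies Theorem~\ref{thm:intro}. Section~\ref{sec:examples} gives examples and Section~\ref{sec:proof} gives the proofs. Theorem~\ref{thm:introcd} is proved in Section~\ref{sec:cd}, and Section~\ref{sec:questions} lists some questions.

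\emph{Notation and conventions}: Convex bodies are compact with nonempty interior. Cohomology has real coefficients. Inequalities between $cd$-polynomials are coefficientwise. We write $\st_\Delta\tau$ and $\lk_\Delta\tau$ for the closed star and the link of a face $\tau$ of a simplicial complex $\Delta$.

\section{Background}\label{sec:background}

\subsection{Background on mapping cylinders}\label{ss:cyl}

Let $\sigma:X\to Y$ be an order-preserving map of finite posets. Its \emph{non-Hausdorff mapping cylinder} $\Cyl(\sigma)$ is the set $X\sqcup Y$, with the given orders on $X$ and $Y$, and with $x<y$ whenever $\sigma(x)\le y$ \cite{BaM}. An element $q$ of a poset $\Gamma$ is \emph{join-admissible} if $z\vee q$ exists for every $z\in\Gamma$. If $\Gamma$ is lower Eulerian and $q\ne\hat0$ is join-admissible, then $\Gamma$ is the cylinder of the strong formal subdivision
\[
\sigma:\Gamma\smallsetminus\Gamma_{\ge q}\to\Gamma_{\ge q},\qquad x\mapsto x\vee q,
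\]
and every strong formal subdivision arises in this way \cite{Sta25}. We call $q$ the \emph{apex} and $\Gamma_{\ge q}$ the \emph{base}.

We note three instances. The face poset of the star of a vertex in a simplicial sphere is the cylinder of the identity map of its link. A polytope with a chosen vertex corresponds to a regular subdivision of the vertex figure. Dually, if $R$ is a facet of a polytope $C$, then the opposite of the face lattice of $C$ is a cylinder with apex $R$. Replacing it by the cylinder of the identity map of its base replaces $C$ by the pyramid $\Pyr R$.

\subsection{Background on multicomplexes}\label{ss:multi}

A \emph{multicomplex} $M$ is a set of monomials in finitely many variables that is closed under taking divisors. We write $M_j$ for its elements of degree $j$. Every standard graded algebra has a vector space basis that is a multicomplex \cite[Theorem~II.2.1]{St96}.

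For $j\ge1$, each integer $b\ge1$ has a unique expansion $b=\binom{b_j}{j}+\cdots+\binom{b_i}{i}$ with $b_j>\cdots>b_i\ge i\ge1$. Set
\[
\partial^j(b)=\binom{b_j-1}{j-1}+\cdots+\binom{b_i-1}{i-1},\qquad \partial^j(0)=0.
\]
The \emph{shadow} $\Sh(I)$ of a set $I$ of monomials of degree $j$ is the set of their divisors of degree $j-1$. Macaulay's theorem \cite{Mac} states that $|\Sh(I)|\ge\partial^j(|I|)$.

Order the monomials of each degree in $x_0,x_1,\ldots$ by comparing exponents at the largest index where they differ, with the smaller exponent first. If $I$ is an initial segment, then $\Sh(I)$ is an initial segment of size $\partial^j(|I|)$, and $x_0\Sh(I)$ is the set of elements of $I$ divisible by $x_0$.

\subsection{Background on face rings}

Let $P\subset\R^d$ be a simplicial $d$-polytope with boundary complex $\Delta$. If $\Delta$ has $f_{i-1}$ faces with $i$ vertices, then $\sum h_it^i=\sum f_{i-1}t^i(1-t)^{d-i}$ and $g_i=h_i-h_{i-1}$.

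Let $V$ be the $(d+1)$-dimensional space of affine functions on $\R^d$. We let $\theta\in V$ act on the face ring $\R[\Sigma]$ of a subcomplex $\Sigma\subset\Delta$ as multiplication by $\sum_v\theta(v)x_v$, and we set
\[
A(\Sigma)=\R[\Sigma]/V\R[\Sigma].
\]
Place the origin in the interior of $P$. The linear functions then give a linear system of parameters $\Theta$ for the Cohen--Macaulay ring $\R[\Delta]$. Let $\ell=\sum_vx_v$. The hard Lefschetz theorem \cite{St80,McM} states that $\ell^{d-2i}$ maps $(\R[\Delta]/\Theta)_i$ isomorphically onto $(\R[\Delta]/\Theta)_{d-i}$ for $i\le d/2$. Hence
\begin{equation}\label{eq:g}
\dim A(\Delta)_j=g_j(P)\qquad\text{for } j\le d/2.
\end{equation}

For $m\ge1$, let $\mathcal K_m(\Sigma)$ be the degree $m$ part of the Koszul complex of $V$ on $\R[\Sigma]$. We index it so that
\[
\mathcal K_m^j(\Sigma)=\R[\Sigma]_j\otimes\textstyle\bigwedge^{m-j}V\qquad(0\le j\le m),
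\]
and the differential raises $j$ by one. In particular, $H^m(\mathcal K_m(\Sigma))=A(\Sigma)_m$.

\begin{lemma}\label{lem:koszul}
Let $1\le m\le d/2$ and let $\tau$ be a nonempty face of $\Delta$. Then $H^j(\mathcal K_m(\st_\Delta\tau))=0$ for $j\le m-2$. If $\tau$ is a vertex, this also holds for $j=m-1$.
\end{lemma}

\begin{proof}
The ring $\R[\st_\Delta\tau]$ is Cohen--Macaulay of dimension $d$, so $\Theta$ is a regular sequence on it. The Koszul homology of $V$ is therefore that of the single element $\ell$ on the quotient by $\Theta$. It vanishes in homological degree $m-j\ge2$.

Suppose that $\tau$ is a vertex $v$, and choose $\theta\in V$ with $\theta(v)=1$. Then $\theta$ is a nonzerodivisor on $\R[\st_\Delta v]=\R[\lk_\Delta v][x_v]$, with quotient $\R[\lk_\Delta v]$. After a positive rescaling of the variables, the elements of $V$ vanishing at $v$ act on this quotient as the affine functions on the vertex figure $P/v$. Thus $H^{m-1}$ is the kernel of the Lefschetz map from degree $m-1$ to degree $m$ for the simplicial $(d-1)$-polytope $P/v$. This kernel is zero because $2(m-1)<d-1$.
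\end{proof}

\section{Fine polytopes}\label{sec:statements}

In this section we state the main results. The only consequence of smoothness that we need is recorded in the following definition.

\begin{definition}
Let $\lambda>0$. A simplicial $d$-polytope $P$ is \emph{$\lambda$-fine} if there is a continuous injection $[0,\lambda]^{d-1}\to\partial P$ under which the preimage of every proper face has diameter at most $1$ in the maximum norm.
\end{definition}

\begin{theorem}\label{thm:fine}
Let $P$ be a $\lambda$-fine simplicial $d$-polytope, and let $1\le k\le\lfloor d/2\rfloor-1$. Then
\[
\delta_k(P)\ge\left\lfloor\frac{\lfloor\lambda/13\rfloor^{d-1}-1}{k+1}\right\rfloor.
\]
\end{theorem}

A ball of radius $r$ \emph{rolls freely} in a convex body $K$ if every boundary point of $K$ lies in a ball of radius $r$ contained in $K$. If the boundary of $K$ is $C^2$, this holds for some $r>0$.

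\begin{theorem}\label{thm:main}
Let $K\subset\R^d$ be a convex body, and let $1\le k\le\lfloor d/2\rfloor-1$.
\begin{enumerate}
\item If $K$ has $C^1$ boundary and simplicial $d$-polytopes $P_n$ converge to $K$, then $\delta_k(P_n)\to\infty$.
\item If a ball of radius $r$ rolls freely in $K$, and $P$ is a simplicial $d$-polytope within Hausdorff distance $\varepsilon$ of $K$, then
\[
\delta_k(P)\ge\frac{1}{k+1}\left\lfloor\frac1{52}\sqrt{\frac{r}{d\varepsilon}}\right\rfloor^{d-1}-1.
\]
\end{enumerate}
\end{theorem}

Both theorems are proved in Section~\ref{sec:proof}.

\section{Examples of main results}\label{sec:examples}

\begin{example}[The rate is optimal]\label{ex:ball}
Let $K$ be the unit ball and let $\eta>0$ be small. Take a maximal subset of the unit sphere whose points are at distance at least $\eta$ from each other. Move it slightly into general position on the sphere, and let $P$ be its convex hull. Then $P$ has $O(\eta^{1-d})$ vertices. Every facet cuts off a cap with no vertex in its interior, and so has diameter $O(\eta)$. Hence $P$ has bounded vertex degrees and lies within distance $O(\eta^2)$ of $K$. It follows that $\delta_k(P)\le g_k(P)=O(\eta^{1-d})$.
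\end{example}

\begin{example}[There is no multiplicative gap]\label{ex:ratio}
Stack a vertex $q$ on a facet of the cyclic $d$-polytope $C_s$ with $s$ vertices. By Section~\ref{ss:cyl}, the result is the cylinder of a regular triangulation of a $(d-1)$-simplex, and this triangulation is trivial on the boundary. Place it in a facet of a simplicial $d$-polytope $P$ and lift it slightly. We obtain a simplicial polytope $P'$ arbitrarily close to $P$, with $g_j(P')=g_j(C_s)+O(1)$ as $s\to\infty$. Since $g_j(C_s)=\binom{s-d+j-2}{j}$, the ratio $g_k(P')/\partial^{k+1}(g_{k+1}(P'))$ tends to $1$. Thus every convex body is a limit of simplicial polytopes along which this ratio tends to $1$.
\end{example}

\section{Proof of main results}\label{sec:proof}

We begin with a numerical inequality of a familiar type (cf.\ \cite{BV}). Its proof builds a single cylinder, with apex $x_0$, over a compressed base.

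\begin{lemma}\label{lem:num}
For integers $k\ge1$ and $a,b\ge0$,
\[
\partial^{k+1}(a+b)\le\max\{\,b,\ \partial^{k+1}(a)+\partial^k(b)\,\}.
\]
\end{lemma}

\begin{proof}
Let $I$ consist of the first $b$ monomials of degree $k$ in $x_0,x_1,\ldots$, and let $J$ consist of the first $a$ monomials of degree $k+1$ in $x_1,x_2,\ldots$. The set $J\cup x_0I$ has $a+b$ elements. Since $x_0\Sh(I)\subset I$, its shadow is $\Sh(J)\cup I$.

Exactly $\partial^k(b)$ elements of this shadow are divisible by $x_0$. The others form the union of two initial segments in $x_1,x_2,\ldots$, of sizes $\partial^{k+1}(a)$ and $b-\partial^k(b)$. The size of the shadow is therefore the stated maximum, and Macaulay's theorem completes the proof.
\end{proof}

For a monomial $u$ in a multicomplex $M$, let $N(u)$ be the set of variables $y$ such that $y$ divides $u$, or $xy\in M$ for some variable $x$ dividing $u$.

\begin{lemma}\label{lem:far}
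Let $k\ge1$ and $t\ge0$ be integers, and let $M$ be a multicomplex. Suppose that $M_k$ contains $(k+1)t+1$ monomials $u_i$ for which the sets $N(u_i)$ are pairwise disjoint. Then
\[
|M_k|-\partial^{k+1}(|M_{k+1}|)\ge t.
\]
\end{lemma}

\begin{proof}
We use induction on $k$. Let $s=kt+1$. For $1\le i\le s$, choose a variable $y_i$ dividing $u_i$, and let
\[
Y^i=\{u: y_iu\in M\}.
\]
This is a multicomplex contained in $M$, and it involves only variables in $N(u_i)$. In particular, no element of $M$ is divisible by two of the $y_i$. Let $X$ be the multicomplex of elements of $M$ divisible by none of them. Then
\[
M=X\sqcup y_1Y^1\sqcup\cdots\sqcup y_sY^s.
\]
Set $a=|X_{k+1}|$ and $b=\sum_i|Y^i_k|$, so that $|M_{k+1}|=a+b$.

The sets $Y^i_k$ are disjoint subsets of $M_k$, and they contain none of the $t$ monomials $u_j$ with $j>s$. Hence
\begin{equation}\label{eq:first}
b\le|M_k|-t.
\end{equation}

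We claim that $\sum_i|Y^i_{k-1}|\ge\partial^k(b)+t$. If $k=1$, then the left side is $s=t+1$, while $\partial^1(b)\le1$. If $k\ge2$, let $Y=\bigcup_iY^i$. Then $|Y_{k-1}|=\sum_i|Y^i_{k-1}|$ and $|Y_k|=b$. The $s$ monomials $u_i/y_i$ satisfy the hypothesis of the lemma for $Y$ in degree $k-1$, so the claim follows by induction.

By the claim and Macaulay's theorem for $X$,
\begin{equation}\label{eq:second}
\partial^{k+1}(a)+\partial^k(b)\le|X_k|+\sum_i|Y^i_{k-1}|-t=|M_k|-t.
\end{equation}
Now combine \eqref{eq:first} and \eqref{eq:second} with Lemma~\ref{lem:num}.
\end{proof}

The next lemma supplies the monomials $u_i$. Its conclusion concerns the ring of a small subcomplex, so it is unaffected by the rest of the polytope.

\begin{lemma}\label{lem:local}
Let $\Delta$ be the boundary complex of a simplicial $d$-polytope, and let $2\le m\le d/2$. Let $\Sigma\subset\Delta$ be a subcomplex, and let $\Sigma^+$ be the union of the stars in $\Delta$ of the vertices of $\Sigma$. If the restriction $H^{m-1}(\Sigma^+)\to H^{m-1}(\Sigma)$ is nonzero, then $A(\Sigma^+)_m\ne0$.
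\end{lemma}

\begin{proof}
For $\Lambda\in\{\Sigma,\Sigma^+\}$, consider the double complex
\[
T^{p,j}(\Lambda)=\bigoplus_{\tau\in\Lambda,\ \dim\tau=p}\mathcal K_m^j(\st_{\Sigma^+}\tau)\qquad(p\ge0,\ 0\le j\le m).
\]
One differential is the Koszul differential. The other is the simplicial coboundary, formed with the restrictions $\R[\st_{\Sigma^+}\tau]\to\R[\st_{\Sigma^+}\tau']$ for $\tau\subset\tau'$. The terms with $j\ge1$ form a subcomplex $T_+(\Lambda)$, and the quotient is the cochain complex of $\Lambda$ tensored with $\bigwedge^mV$. Restriction from $\Sigma^+$ to $\Sigma$ gives a commutative square
\[
\begin{array}{ccc}
H^{m-1}(T(\Sigma^+))&\longrightarrow&H^{m-1}(\Sigma^+)\otimes\bigwedge^mV\\[2pt]
\downarrow&&\downarrow\\[2pt]
H^{m-1}(T(\Sigma))&\longrightarrow&H^{m-1}(\Sigma)\otimes\bigwedge^mV,
\end{array}
\]
where the groups on the left are the cohomology groups of total complexes.

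For a nonempty face $\tau\in\Sigma$, we have $\st_{\Sigma^+}\tau=\st_\Delta\tau$. By Lemma~\ref{lem:koszul}, the Koszul cohomology of $T(\Sigma)$ vanishes at every position with $p+j=m-1$. Hence $H^{m-1}(T(\Sigma))=0$. The right vertical map is nonzero by hypothesis, so the top map is not surjective. The long exact sequence then gives $H^m(T_+(\Sigma^+))\ne0$.

It remains to identify this group. Fix $j\ge1$. The row $T^{\bullet,j}(\Sigma^+)$ splits according to the monomials of degree $j$ in $\R[\Sigma^+]$. A monomial with support $\rho$ occurs in the summand of $\tau$ if and only if $\tau\in\st_{\Sigma^+}\rho$. It therefore contributes the cochain complex of $\st_{\Sigma^+}\rho$, tensored with $\bigwedge^{m-j}V$. This star is a cone because $\rho\ne\emptyset$. So the row has cohomology only at $p=0$, where it is $\mathcal K^j_m(\Sigma^+)$.

Thus $T_+(\Sigma^+)$ has the cohomology of $\mathcal K_m^1(\Sigma^+)\to\cdots\to\mathcal K^m_m(\Sigma^+)$. Since $m\ge2$, we conclude that $H^m(T_+(\Sigma^+))=A(\Sigma^+)_m$.
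\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fine}]
Let $\Delta$ be the boundary complex of $P$ and let $m=k+1$, so that $2\le m\le d/2$. Identify the cube $B=[0,\lambda]^{d-1}$ with its image in $\partial P$, and measure distances in the maximum norm. By invariance of domain, the interior of $B$ is open in $\partial P$.

Suppose that a simplex of $\Delta$ contains a point of $B$ at distance greater than $1$ from the boundary of $B$. Then it misses that boundary. Being connected, it lies in $B$, and so has diameter at most $1$. This observation applies to all the simplices considered below.

Let $N=\lfloor\lambda/13\rfloor^{d-1}$. We may assume that $N\ge1$. Choose cubes $B_1,\ldots,B_N\subset B$ of side $13$ with disjoint interiors. In coordinates centered at the center of $B_i$, consider the $(m-1)$-sphere
\[
Z_i=\partial([-3,3]^m)\times\{0\}\subset\R^m\times\R^{d-1-m}.
\]
Let $\Sigma_i$ be the subcomplex generated by the simplices meeting $Z_i$. Then $\Sigma_i^+$ lies within distance $2$ of $Z_i$. In particular, it misses $\{0\}\times\R^{d-1-m}$, so it retracts onto $Z_i$. Since $Z_i\subset\Sigma_i\subset\Sigma_i^+$, the map $H^{m-1}(\Sigma_i^+)\to H^{m-1}(\Sigma_i)$ is nonzero. Lemma~\ref{lem:local} gives $A(\Sigma_i^+)_{k+1}\ne0$, and therefore $A(\Sigma_i^+)_k\ne0$.

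Let $M$ be a multicomplex in the variables $x_v$ that is a basis of $A(\Delta)$. The support of each element of $M$ is a face of $\Delta$. The surjection $A(\Delta)\to A(\Sigma_i^+)$ kills every monomial whose support is not in $\Sigma_i^+$. Hence some $u_i\in M_k$ is supported in $\Sigma_i^+$.

If $x_v\in N(u_i)$, then $v$ is equal or adjacent to a vertex of $\Sigma^+_i$. So $v$ lies within distance $6$ of the center of $B_i$, and the sets $N(u_i)$ are pairwise disjoint. Now apply Lemma~\ref{lem:far} with $t=\lfloor(N-1)/(k+1)\rfloor$, and use \eqref{eq:g}.
\end{proof}

A smooth body need not be strictly convex, so the faces of a nearby polytope need not be small. We therefore work with normal vectors. For a nonempty proper face $\tau$ of $P$, let $\nu(\tau)\subset S^{d-1}$ be the set of outer unit normals of supporting hyperplanes that contain $\tau$. Let $\mu(P)$ be the largest Euclidean diameter of $\nu(v)$ over the vertices $v$ of $P$.

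\begin{lemma}\label{lem:normal}
A simplicial $d$-polytope $P$ is $\lambda$-fine for $\lambda=1/(\sqrt d\,\mu(P))$.
\end{lemma}

\begin{proof}
The sets $\nu(\tau)$ form a cell decomposition of $S^{d-1}$ dual to $\partial P$. Identifying the two barycentric subdivisions gives a homeomorphism $\psi:\partial P\to S^{d-1}$. It maps a face $\tau$ into the union of the sets $\nu(v)$ with $v\in\tau$. All these sets contain $\nu(\tau)$, so $\psi(\tau)$ has diameter at most $2\mu(P)$.

Lift the cube $[-1/\sqrt d,1/\sqrt d]^{d-1}$ vertically to the upper hemisphere and apply $\psi^{-1}$. Orthogonal projection does not increase distances, so the preimage of each face has diameter at most $2\mu(P)$. Rescale the cube by $1/(2\mu(P))$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For (1), by Theorem~\ref{thm:fine} and Lemma~\ref{lem:normal} it is enough to show that $\mu(P_n)\to0$. Suppose not. Along a subsequence there are vertices $v_n\to v$ and normals $u_n,u_n'\in\nu(v_n)$ converging to distinct unit vectors $u,u'$. Then $u$ and $u'$ are both outer normals of $K$ at $v$, which is impossible for a $C^1$ boundary.

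For (2), let $u,u'\in\nu(v)$, and write $h_P$ and $h_K$ for the support functions. Choose a ball in $K$, with center $z$ and radius $r$, containing a point at which $\langle u+u',\cdot\rangle$ attains its maximum on $K$. Then
\[
h_K(u+u')=\langle u+u',z\rangle+r|u+u'|,\qquad h_K(u)+h_K(u')\ge\langle u+u',z\rangle+2r.
\]
On the other hand, $h_P(u)+h_P(u')=h_P(u+u')$, and $|h_P(w)-h_K(w)|\le\varepsilon|w|$ for all $w$. Therefore $r(2-|u+u'|)\le4\varepsilon$. Since
\[
|u+u'|=\sqrt{4-|u-u'|^2}\le2-|u-u'|^2/4,
\]
we obtain $\mu(P)\le4\sqrt{\varepsilon/r}$. The result follows from Lemma~\ref{lem:normal} and Theorem~\ref{thm:fine}.
\end{proof}

\section{The $cd$-index of a limit of polytopes}\label{sec:cd}

In this section polytopes need not be simplicial.

\subsection{Background on $cd$-indices}

Let $Q$ be an $m$-polytope. A \emph{chain} of $Q$ is a sequence $F_1\subsetneq\cdots\subsetneq F_s=Q$ of nonempty faces, with $s\ge1$. Its \emph{weight} is the product $z_0\cdots z_{m-1}$ in noncommuting variables $a,b$, where $z_i=b$ if some $F_j$ has dimension $i$, and $z_i=a-b$ otherwise. The sum of the weights of all chains is a polynomial $\Phi(Q)$ in $\cc=a+b$ and $\dd=ab+ba$, called the \emph{$cd$-index}. Its coefficients are nonnegative \cite{St94}. We set $\Phi(\emptyset)=0$.

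Replacing a cylinder by the cylinder of an identity map, as in Section~\ref{ss:cyl}, does not increase the $cd$-index. That is,
\begin{equation}\label{eq:pyr}
\Phi(C)\ge\Phi(\Pyr R)\qquad\text{for every facet $R$ of a polytope $C$.}
\end{equation}
This is a theorem of Billera and Ehrenborg \cite{BE}. Ehrenborg and Karu \cite{EK} extended it to Gorenstein* lattices by means of subdivisions.

We also need Lee's sweeping formula \cite{Lee}, and we include a proof of the version that we use. Fix an affine function $\varphi$, and let $t$ be a real number that is not the value of $\varphi$ at a vertex of $Q$. Let $Q_t=Q\cap\{\varphi=t\}$. Let $U_t(Q)$ and $D_t(Q)$ be the total weights of the chains for which $F_1$ lies entirely above and entirely below level $t$, respectively. The remaining chains correspond to the chains of $Q_t$, so
\begin{equation}\label{eq:split}
\Phi(Q)=U_t(Q)+D_t(Q)+(a-b)\Phi(Q_t).
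\end{equation}

Define $E_t(Q)=U_t(Q)-b\,\Phi(Q_t)$. If $Q_t=\emptyset$, this is $\Phi(Q)$ or $0$. Otherwise, let $C=Q\cap\{\varphi\ge t\}$. The faces meeting $Q_t$ form isomorphic upper order ideals in $C$ and in $\Pyr Q_t$. Cancelling the chains that start in these ideals gives
\[
E_t(Q)=\Phi(C)-\Phi(\Pyr Q_t).
\]
So by \eqref{eq:pyr}, $E_t(Q)$ is always a $cd$-polynomial with nonnegative coefficients.

Now let $P$ be a polytope of positive dimension, and suppose that $\varphi$ is nonconstant on each edge. For a vertex $v$, let $Q^v$ be the section of $P$ by a hyperplane that strictly separates $v$ from the other vertices, and set
\[
w_v(P)=\dd\,\Phi(Q^v_{\varphi(v)})+\cc\,E_{\varphi(v)}(Q^v)\ \ge0.
\]
This depends only on the lattice of faces containing $v$ and on which edges at $v$ point upward.

\begin{lemma}\label{lem:sweep}
If $t$ is not the value of $\varphi$ at a vertex of $P$, then $E_t(P)=\sum_{\varphi(v)>t}w_v(P)$. In particular, $\Phi(P)=\sum_vw_v(P)$.
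\end{lemma}

\begin{proof}
Write $U^v=U_{\varphi(v)}(Q^v)$, $D^v=D_{\varphi(v)}(Q^v)$ and $R^v=Q^v_{\varphi(v)}$. All sums are over vertices with $\varphi(v)>t$. Sorting chains by the lowest vertex of $F_1$ gives
\[
U_t(P)=\sum\big(b\,\Phi(Q^v)+(a-b)U^v\big).
\]
A face meets level $t$ if and only if its highest vertex is above that level and its lowest vertex is not. Hence $\Phi(P_t)=\sum(D^v-U^v)$. Applying \eqref{eq:split} to $Q^v$, we find
\[
E_t(P)=\sum\big(\cc\,U^v+b(a-b)\Phi(R^v)\big).
\]
Now substitute $U^v=E_{\varphi(v)}(Q^v)+b\,\Phi(R^v)$ and use $\cc b+b(a-b)=\dd$.
\end{proof}

\subsection{Degenerations and $cd$-indices}

\begin{theorem}\label{thm:cd}
Let $P_n\subset\R^m$ be $m$-polytopes of one combinatorial type that converge to an $m$-polytope $P$. Then $\Phi(P_n)\ge\Phi(P)$.
\end{theorem}

\begin{proof}
After passing to a subsequence, corresponding vertices of the $P_n$ converge. Let $Z$ be the set of their limits, so that $P$ is the convex hull of $Z$. We prove the following statement by induction on $m$.
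\begin{itemize}
\item[$(*)$] If $\varphi$ is injective on $Z$ and $t\notin\varphi(Z)$, then $E_t(P_n)\ge E_t(P)$ for all large $n$.
\end{itemize}
The theorem is the case in which $t$ is less than every element of $\varphi(Z)$. The statement is clear for $m=0$, so let $m\ge1$.

Let $v$ be a vertex of $P$. Choose a hyperplane $L$ that strictly separates $v$ from $Z\smallsetminus\{v\}$, and let
\[
Z'=\{[v,z]\cap L:z\in Z\smallsetminus\{v\}\}.
\]
Then $\varphi(v)\notin\varphi(Z')$, and by choosing $L$ generically we may assume that $\varphi$ is injective on $Z'$.

Let $S_n$ be the set of vertices of $P_n$ that converge to $v$. For large $n$, the hyperplane $L$ separates $S_n$ from the other vertices. So the polytopes $Q_n=P_n\cap L$ have one combinatorial type, and their vertices converge to points of $Z'$. Since $L$ meets the interior of $P$, they converge to $Q^v=P\cap L$. Likewise, for large $n$ their sections at level $\varphi(v)$ are either empty together with $Q^v_{\varphi(v)}$, or have one combinatorial type and converge to the $(m-2)$-polytope $Q^v_{\varphi(v)}$. By induction,
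\begin{equation}\label{eq:ind}
\dd\,\Phi((Q_n)_{\varphi(v)})+\cc\,E_{\varphi(v)}(Q_n)\ge w_v(P)\qquad\text{for large } n.
\end{equation}

Let $C_n$ be the part of $P_n$ on the same side of $L$ as $v$. It has $Q_n$ as a facet, and its remaining vertices are those of $S_n$. Let $\Pi_n$ be the pyramid over $Q_n$ with apex $v$. When computing $w$ for $P_n$, $C_n$ and $\Pi_n$, we replace $\varphi$ by an affine function $\varphi_n\to\varphi$ that is nonconstant on the edges of these polytopes, for all $v$ at once. For large $n$ this changes neither $E_t(P_n)$ nor the side of the level of $v$ on which a vertex of $Q_n$ lies. In particular, the left side of \eqref{eq:ind} is $w_v(\Pi_n)$.

Let $y$ be a vertex of $Q_n$. The lattices of faces containing $y$ in $C_n$ and in $\Pi_n$ are isomorphic, by an isomorphism that fixes the faces of $Q_n$. In each polytope exactly one edge at $y$ leaves $Q_n$, and its other endpoint is $v$ or converges to $v$. Since $\varphi(v)\notin\varphi(Z')$, for large $n$ these two edges both point upward or both point downward. Hence $w_y(C_n)=w_y(\Pi_n)$. By Lemma~\ref{lem:sweep}, \eqref{eq:pyr} and \eqref{eq:ind},
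\[
\sum_{u\in S_n}w_u(P_n)=\sum_{u\in S_n}w_u(C_n)=\Phi(C_n)-\Phi(\Pi_n)+w_v(\Pi_n)\ge w_v(P).
\]

Sum this inequality over the vertices $v$ of $P$ with $\varphi(v)>t$. For large $n$, the corresponding sets $S_n$ are disjoint and lie above level $t$, and every other vertex of $P_n$ contributes nonnegatively. Lemma~\ref{lem:sweep} now gives $(*)$.
\end{proof}

\begin{corollary}\label{cor:join}
If $F$ is a nonempty proper face of a polytope $P$, then $\Phi(P)\ge\Phi(F\star P/F)$.
\end{corollary}

\begin{proof}
We use the standard projective degeneration of $P$ to $F\star P/F$ (cf.\ \cite{Br}). Write the span of the cone over $P$ as $W\oplus W'$, where $W$ is spanned by the cone over $F$. The projection to $W'$ of the cone over $P$ is a pointed cone over $P/F$.

Multiply the $W'$ component by $n$ and let $n\to\infty$. The rays through the vertices of $F$ are fixed, and the rays through the other vertices converge to their projections to $W'$. The limiting rays generate the cone over $F\star P/F$. Slicing by a fixed affine hyperplane that meets all these rays gives, for large $n$, polytopes combinatorially equivalent to $P$ that converge to $F\star P/F$. Apply Theorem~\ref{thm:cd}.
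\end{proof}

For example, taking $P=(P_1\star P_2)\times P_3$ and $F=P_2\times P_3$ recovers the inequality
\[
\Phi((P_1\star P_2)\times P_3)\ge\Phi(P_1\star(P_2\times P_3))
\]
of Ehrenborg and Fox \cite{EF}.

\section{Further questions}\label{sec:questions}

Our proof of Theorem~\ref{thm:main} uses a ring whose Hilbert function is the $g$-vector. No such ring is known for general polytopes.

\begin{question}
Does Theorem~\ref{thm:main} hold for the toric $g$-vectors of arbitrary polytopes?
\end{question}

\begin{question}
Does Theorem~\ref{thm:cd} hold with the toric $g$-polynomial in place of the $cd$-index? See \cite{Br} for related results.
\end{question}

\begin{question}
If $q$ is an element of a Gorenstein* lattice $\Gamma$, is $\Phi(\Gamma)\ge\Phi([\hat0,q]\times[q,\hat1])$?
\end{question}

\end{document}
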